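\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Ct}{\mathcal C}
\newcommand{\dd}{{\tt d}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\VMO}{{\rm VMO}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the commutator theorem for Cauchy type integrals]
{A short proof of the commutator theorem for Cauchy type integrals on domains in $\C^n$ with minimal smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Ct$ be the Lanzani--Stein Cauchy transform of a bounded strongly pseudoconvex domain with $C^2$ boundary. Duong, Lacey, Li, Wick and Wu proved that $[b,\Ct]$ is bounded on $L^p$ exactly when $b\in\BMO$, and compact exactly when $b\in\VMO$. We derive all four implications from two short estimates at a fixed scale. The lower estimate uses one explicit test function for each ball. It needs neither medians nor weak factorisation, and it allows complex-valued symbols. The upper estimate gives boundedness and compactness without any approximation of the symbol or of the kernel. No earlier theorem on commutators is used. The proof also covers the Cauchy--Leray transform of a $C^{1,1}$ strongly $\C$-linearly convex domain.
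\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $H$ be the Hilbert transform on the unit circle. Nehari's theorem \cite{N}, which rests on the factorisation $H^1=H^2\cdot H^2$ of the Hardy space, implies that the commutator $[b,H]f=bHf-H(bf)$ is bounded on $L^2$ precisely when $b$ has bounded mean oscillation. Coifman, Rochberg and Weiss \cite{CRW} carried this over to the Riesz transforms, and Uchiyama \cite{U} characterised compactness. In several complex variables the natural operator is the Cauchy--Szeg\H{o} projection $S$ of a domain $D$, and Krantz and Li obtained the following result.

\smallskip
\noindent{\bf Theorem A} (\cite{KL2}){\bf.} {\it Assume that $D\subset\C^n$ is bounded, strongly pseudoconvex and smoothly bounded. For $b\in L^1(bD)$ and $1<p<\infty$, the operator $[b,S]$ is bounded on $L^p(bD)$ exactly when $b\in\BMO(bD)$, and compact exactly when $b\in\VMO(bD)$.}
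\smallskip

Their proof uses an expansion of the kernel of $S$, which is unavailable when $bD$ is only of class $C^2$. For such domains Lanzani and Stein \cite{LS} constructed a Cauchy transform $\Ct$ and proved that it is bounded on $L^p(bD,d\lambda)$ for $1<p<\infty$, where $\lambda$ is the Leray--Levi measure. It has the form $\Ct=\Ct^\sharp+\mathcal R$. Here $\Ct^\sharp$ is a Calder\'on--Zygmund operator, while the kernel of $\mathcal R$ is less singular but satisfies a regularity estimate in one variable only. Our aim is a simpler proof of the following theorem of Duong, Lacey, Li, Wick and Wu \cite[Theorem 1.1]{DLLWW}.

\begin{theorem}\label{main}
Let $D\subset\C^n$, $n\ge2$, be a bounded strongly pseudoconvex domain of class $C^2$. Let $1<p<\infty$, and let $b\in L^1(bD,d\lambda)$ be real or complex valued. Then

$(1)$ $[b,\Ct]$ is bounded on $L^p(bD,d\lambda)$ if and only if $b\in\BMO(bD,d\lambda)$;

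$(2)$ $[b,\Ct]$ is compact on $L^p(bD,d\lambda)$ if and only if $b\in\VMO(bD,d\lambda)$.
\end{theorem}

In \cite{DLLWW} the two summands of $\Ct$ are treated separately. Boundedness and compactness of $[b,\Ct^\sharp]$ are quoted from \cite{KL1,KL2}. For $[b,\mathcal R]$, boundedness comes from a sharp function estimate. Compactness comes from approximating $b$, truncating the kernel and applying the Arzel\`a--Ascoli theorem. The converse in (1) uses the median method of \cite{LOR}, which is designed for real $b$. The converse in (2) is an argument by contradiction with a sequence of disjointly supported test functions.

We work with $\Ct$ as a whole and prove two estimates at a fixed scale $r$. Each serves for both parts of the theorem.

The first, Proposition \ref{lower}, bounds the mean oscillation of $b$ at scale $r$. Given a ball $B$ with centre $z_0$, we take a distant ball $\tilde B$ of the same radius and test the commutator on the reciprocal of the kernel,
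\[
f(w)=\frac{\chi_{\tilde B}(w)}{\lambda(\tilde B)\,C(w,z_0)}.
\]
On $B$, the function $[b,\Ct]f$ equals $b-b_{\tilde B}$ up to a small error. This error is absorbed by taking the supremum over all balls of radius $r$, which is finite because $b\in L^1$.

Multiplying by the reciprocal of a kernel goes back to \cite{CRW,J,KL2}, where the reciprocal has to be expanded in a sum. Here it is just a bounded function of $w$. Testing on a distant ball goes back to \cite{U}, and absorbing a small error is an idea of Hyt\"onen's approximate weak factorisation \cite{Hy}, which was extended to spaces of homogeneous type in \cite{GLS}. That method and the complex median methods of \cite{WZ,HW,LiLi} also allow complex symbols. The closest argument is that of J.~Li and K.~Li \cite{LiLi} in $\mathbb R^n$, who freeze the kernel in both variables and then distinguish cases according to the distribution of $b$ on the second cube. Our test function does not depend on $b$. We need no case distinction, no iterated factorisation, no adjoint, and no regularity of the kernel in $w$.

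The second estimate, Proposition \ref{upper}, is Str\"omberg's sharp function estimate (see \cite{J}), which \cite{DLLWW} applies to $\mathcal R$. It requires regularity in $z$ only, so it applies to $\Ct$ directly. We keep track of the scale in it. Then the same estimate also yields compactness, through a local form of the Fefferman--Stein inequality which takes a few lines to prove. For other local forms of that inequality see \cite{BF}, and for another use of small scale oscillation in proving compactness see \cite{LaLi}.

Apart from the results of \cite{LS} on $\Ct$ itself, we quote only the Hardy--Littlewood, John--Nirenberg and Fefferman--Stein inequalities.

\begin{remark}\rm
The spaces $L^p$, $\BMO$ and $\VMO$ do not change if $\lambda$ is multiplied by a density bounded above and below by positive constants. So Theorem \ref{main} holds equally for surface measure $\sigma$ and for its positive continuous multiples.
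\end{remark}

The same proof gives the second theorem of \cite{DLLWW}.

\begin{theorem}\label{leray}
Let $D\subset\C^n$ be a bounded strongly $\C$-linearly convex domain of class $C^{1,1}$. Then both assertions of Theorem \ref{main} hold for the Cauchy--Leray transform of $D$.
\end{theorem}

Section 2 contains the proof of Theorem \ref{main}. Sections 3 and 4 deduce Theorem \ref{leray} and Theorem A. We write $X\lesssim Y$ if $X\le cY$ with $c$ depending only on the domain, the operator and the exponents, and $X\approx Y$ if $X\lesssim Y\lesssim X$.

\section{The Cauchy transform of a strongly pseudoconvex domain of class $C^2$}

\subsection{Preliminaries}

Let $g_0(w,z)$ be the modified Levi polynomial of a strictly plurisubharmonic defining function of $D$, and let $g=g_\epsilon$ be its regularisation, as in \cite[Section 2]{LS}. The small parameter $\epsilon$ is fixed, and $\Ct$ is the corresponding Cauchy transform. The function $|g_0|^{1/2}$ is a quasi-distance on $bD$. We use the equivalent symmetric one
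\[
\dd(w,z)=|g_0(w,z)|^{1/2}+|g_0(z,w)|^{1/2},
\]
which defines the same spaces $\BMO$ and $\VMO$. Put $B_r(z)=\{w\in bD:\dd(w,z)<r\}$.

By \cite[Sections 2--4]{LS}, the kernel of $\Ct$ with respect to $\lambda$ is $C=g^{-n}+R$, where
\begin{equation}\label{size}
|g(w,z)|\approx\dd(w,z)^2,\qquad |R(w,z)|\lesssim\dd(w,z)^{1-2n},
\end{equation}
and, when $\dd(w,z)/\dd(z,z')$ exceeds a fixed constant,
\begin{equation}\label{reg}
\begin{split}
|g(w,z)^{-n}-g(w,z')^{-n}|&\lesssim\dd(z,z')\,\dd(w,z)^{-2n-1},\\
|R(w,z)-R(w,z')|&\lesssim\dd(z,z')\,\dd(w,z)^{-2n}.
\end{split}
\end{equation}
We shall use only the following four properties. The first two are in \cite[Section 2 and Theorem 7]{LS}. The last two are immediate from \eqref{size} and \eqref{reg}, because $\dd$ is bounded.

\begin{itemize}
\item[(P1)] The symmetric quasi-distance $\dd$ is continuous on the compact space $bD\times bD$ and satisfies $\dd(w,z)\le C_d(\dd(w,\zeta)+\dd(\zeta,z))$ for some $C_d\ge1$. Moreover $\lambda(B_r(z))\approx\min(r,1)^{2n}$ for all $z$ and $r>0$.
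\item[(P2)] For $1<q<\infty$, the operator $\Ct$ is bounded on $L^q=L^q(bD,d\lambda)$, and for $u\in L^q$,
\[
\Ct u(z)=\int_{bD}C(w,z)u(w)\,d\lambda(w)\quad\text{for a.e. }z\notin\supp u.
\]
\item[(P3)] We have $|C(w,z)|\lesssim\dd(w,z)^{-2n}$. There is $r_0\in(0,1]$ such that also $|C(w,z)|\gtrsim\dd(w,z)^{-2n}$ when $0<\dd(w,z)\le r_0$.
\item[(P4)] There is $\kappa\ge2$ such that, for $z\in B_r(z_0)$ and $w\notin B_{\kappa r}(z_0)$,
\[
|C(w,z)-C(w,z_0)|\lesssim r\,\dd(w,z_0)^{-2n-1}.
\]
\end{itemize}

For a ball $B$, let $u_B$ be the mean of $u$ over $B$, and set
\[
\|u\|_{t,B}=\Big(\frac1{\lambda(B)}\int_B|u|^t\,d\lambda\Big)^{1/t},\qquad
\osc(u,B)=\|u-u_B\|_{1,B}.
\]
Note that $\osc(u,B)\le2\|u-c\|_{1,B}$ for every $c\in\C$, and that $bD$ is itself a ball. For $b\in L^1$ put
\[
m(r)=\sup_{z\in bD}\osc(b,B_r(z)),\qquad
\omega_t(r)=\sup_{z\in bD,\ \varrho\le r}\|b-b_{B_\varrho(z)}\|_{t,B_\varrho(z)}.
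\]
Then $b\in\BMO$ means that $\|b\|_*=\sup_r m(r)<\infty$, and $b\in\VMO$ means that in addition $m(r)\to0$ as $r\to0$. For every $b\in L^1$, (P1) gives
\begin{equation}\label{finite}
m(r)\lesssim\min(r,1)^{-2n}\|b\|_1<\infty.
\end{equation}

Let $M_su(x)=\sup_{B\ni x}\|u\|_{s,B}$ and $F^\#(x)=\sup_{B\ni x}\osc(F,B)$. We write $F^\#_r$ when the last supremum is restricted to balls of radius at most $r$. By (P1), $bD$ is a space of homogeneous type of finite measure. Hence the Hardy--Littlewood, John--Nirenberg and Fefferman--Stein inequalities hold in the following form (see \cite[Theorems 1.4--1.6]{BC}):
\begin{align}
\|M_su\|_p&\lesssim\|u\|_p &&(1\le s<p<\infty),\label{HL}\\
\omega_t(r)&\lesssim\|b\|_* &&(1\le t<\infty,\ r>0),\label{JN}\\
\|F\|_p&\lesssim\|F^\#\|_p+\|F\|_1 &&(1<p<\infty,\ F\in L^p).\label{FS}
\end{align}

Finally we fix the meaning of the commutator. For $b\in L^1$, the function $[b,\Ct]f=b\,\Ct f-\Ct(bf)$ is defined on the dense class of those $f\in L^p$ with $bf\in L^p$. We call $[b,\Ct]$ bounded, or compact, if it extends to such an operator on $L^p$. The extension then satisfies, for every bounded $f$ and a.e.\ $z\notin\supp f$,
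\begin{equation}\label{off}
[b,\Ct]f(z)=\int_{bD}\big(b(z)-b(w)\big)C(w,z)f(w)\,d\lambda(w).
\end{equation}
To see this, apply (P2) with $f\chi_{\{|b|\le N\}}$ in place of $f$ and let $N\to\infty$. The ``only if'' parts of Theorem \ref{main} use nothing but \eqref{off}, so they hold under any other convention for which \eqref{off} is valid.

\subsection{$\BMO$ and the boundedness of $[b,\Ct]$}

Fix exponents $1<q<s<p$, and define $t$ by $1/q=1/s+1/t$. Let $b\in\BMO$. By \eqref{JN}, $b$ belongs to every $L^a$ with $a<\infty$. The commutator is unchanged when $b$ is replaced by $b-b_{bD}$. So H\"older's inequality and (P2) show that $[b,\Ct]f$ is defined for all $f\in L^p$, with
\begin{equation}\label{crude}
\|[b,\Ct]f\|_q\lesssim\|b-b_{bD}\|_t\|f\|_s\lesssim\|b\|_*\|f\|_p.
\end{equation}

\begin{proposition}\label{upper}
For $b\in\BMO$, $f\in L^p$ and $r>0$,
\[
\big\|([b,\Ct]f)^\#_r\big\|_p\lesssim\delta(r)\|f\|_p,\qquad\text{where}\quad
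\delta(r)=\sum_{j\ge0}(j+1)2^{-j}\omega_t(2^j\kappa r).
\]
\end{proposition}

\begin{proof}
Let $x\in B=B_\varrho(z_0)$ with $\varrho\le r$. Put $B^j=B_{2^j\kappa\varrho}(z_0)$ and $\beta=b-b_B$. Comparing the means of $b$ over consecutive balls in the chain $B,B^0,\dots,B^j$ gives $\|\beta\|_{t,B^j}\lesssim(j+1)\omega_t(2^j\kappa r)$. By H\"older's inequality,
\begin{equation}\label{holder}
\sum_{j\ge0}2^{-j}\|\beta u\|_{q,B^j}\lesssim\delta(r)M_su(x)\qquad(u\in L^p).
\end{equation}
Write
\[
[b,\Ct]f=\beta\,\Ct f-\Ct(\beta f\chi_{B^0})-\Ct(\beta f\chi_{bD\setminus B^0}).
\]
By (P1) and the $L^q$ boundedness of $\Ct$, the first two terms satisfy
\[
\|\beta\,\Ct f\|_{1,B}\lesssim\|\beta\,\Ct f\|_{q,B^0},\qquad
\|\Ct(\beta f\chi_{B^0})\|_{1,B}\lesssim\|\beta f\|_{q,B^0}.
\]
Let $c=\int_{bD\setminus B^0}C(w,z_0)\beta(w)f(w)\,d\lambda(w)$. By (P2) and (P4), for a.e.\ $z\in B$,
\[
|\Ct(\beta f\chi_{bD\setminus B^0})(z)-c|
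\lesssim\sum_{j\ge1}\frac{\varrho}{(2^j\varrho)^{2n+1}}\int_{B^j}|\beta f|\,d\lambda
\lesssim\sum_{j\ge1}2^{-j}\|\beta f\|_{q,B^j}.
\]
Thus \eqref{holder} gives $\osc([b,\Ct]f,B)\lesssim\delta(r)\big(M_s(\Ct f)(x)+M_sf(x)\big)$. Take the supremum over $B$, and apply \eqref{HL} and (P2).
\end{proof}

\begin{proposition}\label{lower}
There is $r_1>0$ with the following property. If $b\in L^1$ and $T=[b,\Ct]$ is bounded on $L^p$, then
\[
m(r)\lesssim\sup_{z_0\in bD}\|\chi_{B_r(z_0)}T\|_{L^p\to L^p}\qquad(0<r\le r_1).
\]
\end{proposition}

\begin{proof}
By (P3) and (P4) we can fix $A\ge\kappa$ so large that
\begin{equation}\label{ratio}
\Big|\frac{C(w,z)}{C(w,z_0)}-1\Big|\le\frac15\qquad\text{if }\dd(z,z_0)<r\text{ and }Ar\le\dd(w,z_0)\le r_0.
\end{equation}
By the volume estimate in (P1), there is $L>1$ such that $B_{L\varrho}(z)\setminus B_\varrho(z)$ is non-empty whenever $L\varrho\le1$. Put $r_1=r_0/(3C_d^2LA)$.

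Let $B=B_r(z_0)$ with $r\le r_1$. Choose $w_0$ with $2C_dAr\le\dd(w_0,z_0)<2C_dLAr$, and let $\tilde B=B_r(w_0)$. The quasi-triangle inequality gives
\[
Ar\le\dd(w,z_0)\le3C_d^2LAr\le r_0\qquad(w\in\tilde B).
\]
Therefore the function
\[
f(w)=\frac{\chi_{\tilde B}(w)}{\lambda(\tilde B)\,C(w,z_0)}
\]
has support disjoint from $B$, and $|f|\lesssim\chi_{\tilde B}$ by (P1) and (P3). By \eqref{off}, for a.e.\ $z\in B$,
\[
Tf(z)=\frac1{\lambda(\tilde B)}\int_{\tilde B}\big(b(z)-b(w)\big)\frac{C(w,z)}{C(w,z_0)}\,d\lambda(w).
\]
If the quotient were equal to $1$, the right side would be $b(z)-b_{\tilde B}$. So \eqref{ratio} gives
\[
\big|Tf(z)-(b(z)-b_{\tilde B})\big|\le\tfrac15\|b(z)-b\|_{1,\tilde B}
\le\tfrac15|b(z)-b_{\tilde B}|+\tfrac15m(r).
\]
Hence $|b(z)-b_{\tilde B}|\le\frac54|Tf(z)|+\frac14m(r)$. Averaging over $B$, we get
\[
\osc(b,B)\le2\|b-b_{\tilde B}\|_{1,B}\le\tfrac52\|Tf\|_{p,B}+\tfrac12m(r).
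\]
Since $\|f\|_p\lesssim\lambda(B)^{1/p}$, we have $\|Tf\|_{p,B}\lesssim\|\chi_BT\|_{L^p\to L^p}$. Take the supremum over $z_0$ and subtract $\frac12m(r)$, which is finite by \eqref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(1)$]
Suppose that $b\in\BMO$. By \eqref{JN}, $\delta(r)\lesssim\|b\|_*$ for all $r$. If $f$ is bounded, then $F=[b,\Ct]f$ lies in $L^p$, and $F^\#=F^\#_r$ once $r$ exceeds the diameter of $bD$. So \eqref{FS}, Proposition \ref{upper} and \eqref{crude} give $\|F\|_p\lesssim\|b\|_*\|f\|_p$. By density and \eqref{crude}, this holds for all $f\in L^p$.

Conversely, suppose that $[b,\Ct]$ is bounded. Use Proposition \ref{lower} for $r\le r_1$ and \eqref{finite} for $r>r_1$. This gives $\|b\|_*\lesssim\|[b,\Ct]\|_{L^p\to L^p}+\|b\|_1$.
\end{proof}

\subsection{$\VMO$ and the compactness of $[b,\Ct]$}

We need one consequence of \eqref{FS}. Let $E_rF(z)=F_{B_r(z)}$.

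\begin{lemma}\label{local}
For $F\in L^p$ and $0<r\le1$, we have $\|F\|_p\lesssim\|F^\#_r\|_p+\|E_rF\|_p$, with a constant independent of $r$.
\end{lemma}

\begin{proof}
Let $h=E_r|F|$, so that $h\le F^\#_r+|E_rF|$. Let $B=B_\varrho(z_0)$ with $\varrho\ge r$. The ball $B^*=B_{2C_d\varrho}(z_0)$ contains $B_r(w)$ for every $w\in B$. By Fubini's theorem and (P1),
\[
\int_{B^*}h\,d\lambda\ge\int_B|F(w)|\int_{B_r(w)}\frac{d\lambda(z)}{\lambda(B_r(z))}\,d\lambda(w)\gtrsim\int_B|F|\,d\lambda.
\]
Thus $\|F\|_{1,B}\lesssim M_1h(x)$ for $x\in B$. As $B=bD$ is allowed, we obtain the pointwise bound $F^\#+\|F\|_1\lesssim F^\#_r+M_1h$. Now apply \eqref{FS} and \eqref{HL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(2)$]
Suppose that $T=[b,\Ct]$ is compact. Then $b\in\BMO$ by part (1). Given $\eta>0$, choose a finite $\eta$-net $u_1,\dots,u_N\in L^p$ for the image of the unit ball under $T$. Then
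\[
\|\chi_BT\|_{L^p\to L^p}\le\eta+\max_i\|\chi_Bu_i\|_p\le2\eta
\]
whenever $\lambda(B)$ is small enough. By Proposition \ref{lower}, $m(r)\to0$ as $r\to0$, that is, $b\in\VMO$.

Conversely, suppose that $b\in\VMO$. The Cauchy--Schwarz inequality and \eqref{JN} give
\[
\omega_t(r)^{2t}\le\omega_1(r)\,\omega_{2t-1}(r)^{2t-1}\lesssim\omega_1(r)\|b\|_*^{2t-1}\to0\qquad(r\to0).
\]
So $\delta(r)\to0$ by dominated convergence. Let $f_k\to0$ weakly in $L^p$ with $\|f_k\|_p\le1$, and put $F_k=[b,\Ct]f_k$. By Lemma \ref{local} and Proposition \ref{upper},
\[
\|F_k\|_p\lesssim\delta(r)+\|E_rF_k\|_p\qquad(0<r\le1).
\]
By part (1), $F_k$ is bounded in $L^p$ and tends weakly to $0$. For fixed $r$, the functions $E_rF_k$ are therefore uniformly bounded and tend to $0$ at every point. Hence $\limsup_k\|F_k\|_p\lesssim\delta(r)$, and letting $r\to0$ gives $\|F_k\|_p\to0$. Since $L^p$ is reflexive, $[b,\Ct]$ is compact.
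\end{proof}

\subsection{A remark on other operators}\label{other}

The proof used only (P1)--(P4), and the value of the exponent $2n$ played no part. So Theorem \ref{main} holds for every operator with these four properties, with any positive number in place of $2n$. In particular it holds for $\Ct^\sharp$, whose kernel is $g^{-n}$ and which is bounded on each $L^q$ by the proof of \cite[Theorem 7]{LS}.

\section{The Cauchy--Leray transform of a strongly $\C$-linearly convex domain of class $C^{1,1}$}

Let $D$ be as in Theorem \ref{leray}, with defining function $\rho$, and put
\[
\Delta(w,z)=\sum_{j=1}^n\frac{\partial\rho}{\partial w_j}(w)\,(w_j-z_j).
\]
Strong $\C$-linear convexity means that $|\Delta(w,z)|\gtrsim|w-z|^2$ for $w\in bD$ and $z\in\overline D$. The Cauchy--Leray transform has kernel $\Delta(w,z)^{-n}$ with respect to the Leray--Levi measure.

\begin{proof}[Proof of Theorem \ref{leray}]
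Take $\dd(w,z)=|\Delta(w,z)|^{1/2}+|\Delta(z,w)|^{1/2}$. Lanzani and Stein \cite{LS2014} show that $|\Delta|^{1/2}$ is a quasi-distance, and they prove (P1) (Proposition 3.5 there) and (P2) (Theorem 5.1 there). In the course of the latter proof they establish the standard kernel estimates, which include (P4). Property (P3) is the relation $|\Delta|^{-n}\approx\dd^{-2n}$. Subsection \ref{other} now applies.
\end{proof}

\section{A remark on the Cauchy--Szeg\H{o} projection of a smoothly bounded domain}

\begin{proof}[Proof of Theorem A]
Let $\dd$ be as in Section 2, and use $\sigma$ in place of $\lambda$. Then (P1) holds, and (P2) for $S$ is due to Phong and Stein \cite{PS}. By \cite{F,BMS}, the kernel of $S$ is smooth off the diagonal, and near the diagonal it equals $\Phi\psi^{-n}+\Psi\log\psi$. Here $\Phi$ and $\Psi$ are smooth, $\Phi$ does not vanish on the diagonal, and $|\psi|\approx\dd^2$. This gives (P3). The kernel is also a standard one (see \cite{KL2}), so for some $\theta\in(0,1]$ the difference in (P4) is $\lesssim r^\theta\dd(w,z_0)^{-2n-\theta}$. Thus (P1)--(P4) hold for the quasi-distance $\dd^\theta$, with $2n/\theta$ in place of $2n$, and Subsection \ref{other} applies.
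\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS} L. Boutet de Monvel and J. Sj\"ostrand, \emph{Sur la singularit\'e des noyaux de Bergman et de Szeg\H{o}}, Ast\'erisque \textbf{34--35} (1976), 123--164.

\bibitem{BC} M. Bramanti and M. C. Cerutti, \emph{Commutators of singular integrals on homogeneous spaces}, Boll. Un. Mat. Ital. B (7) \textbf{10} (1996), 843--883.

\bibitem{BF} M. Bramanti and M. S. Fanciullo, \emph{The local sharp maximal function and BMO on locally homogeneous spaces}, Ann. Acad. Sci. Fenn. Math. \textbf{42} (2017), 453--472.

\bibitem{CRW} R. R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. (2) \textbf{103} (1976), 611--635.

\bibitem{DLLWW} X. T. Duong, M. Lacey, J. Li, B. D. Wick and Q. Wu, \emph{Commutators of Cauchy--Szeg\H{o} type integrals for domains in $\C^n$ with minimal smoothness}, arXiv:1809.08335.

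\bibitem{F} C. Fefferman, \emph{The Bergman kernel and biholomorphic mappings of pseudoconvex domains}, Invent. Math. \textbf{26} (1974), 1--65.

\bibitem{GLS} Z. Gong, J. Li and J. Sinko, \emph{Fractional Bloom boundedness of commutators in spaces of homogeneous type}, arXiv:2405.01283.

\bibitem{Hy} T. P. Hyt\"onen, \emph{The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator}, J. Math. Pures Appl. \textbf{156} (2021), 351--391.

\bibitem{HW} T. Hyt\"onen and L. Wu, \emph{Schatten properties of commutators of fractional integrals on spaces of homogeneous type}, arXiv:2511.02686.

\bibitem{J} S. Janson, \emph{Mean oscillation and commutators of singular integral operators}, Ark. Mat. \textbf{16} (1978), 263--270.

\bibitem{KL1} S. G. Krantz and S.-Y. Li, \emph{Boundedness and compactness of integral operators on spaces of homogeneous type and applications, I}, J. Math. Anal. Appl. \textbf{258} (2001), 629--641.

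\bibitem{KL2} S. G. Krantz and S.-Y. Li, \emph{Boundedness and compactness of integral operators on spaces of homogeneous type and applications, II}, J. Math. Anal. Appl. \textbf{258} (2001), 642--657.

\bibitem{LaLi} M. Lacey and J. Li, \emph{Compactness of commutator of Riesz transforms in the two weight setting}, arXiv:2010.15451.

\bibitem{LS2014} L. Lanzani and E. M. Stein, \emph{The Cauchy integral in $\C^n$ for domains with minimal smoothness}, Adv. Math. \textbf{264} (2014), 776--830.

\bibitem{LS} L. Lanzani and E. M. Stein, \emph{The Cauchy--Szeg\H{o} projection for domains in $\C^n$ with minimal smoothness}, Duke Math. J. \textbf{166} (2017), 125--176.

\bibitem{LOR} A. K. Lerner, S. Ombrosi and I. P. Rivera-R\'{\i}os, \emph{Commutators of singular integrals revisited}, Bull. Lond. Math. Soc. \textbf{51} (2019), 107--119.

\bibitem{LiLi} Jinsong Li and Kangwei Li, \emph{Complex median method}, arXiv:2609.28088.

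\bibitem{N} Z. Nehari, \emph{On bounded bilinear forms}, Ann. of Math. (2) \textbf{65} (1957), 153--162.

\bibitem{PS} D. H. Phong and E. M. Stein, \emph{Estimates for the Bergman and Szeg\H{o} projections on strongly pseudo-convex domains}, Duke Math. J. \textbf{44} (1977), 695--704.

\bibitem{U} A. Uchiyama, \emph{On the compactness of operators of Hankel type}, T\^ohoku Math. J. (2) \textbf{30} (1978), 163--171.

\bibitem{WZ} Z. Wei and H. Zhang, \emph{Complex median method and Schatten class membership of commutators}, arXiv:2411.05810.

\end{thebibliography}

\end{document}
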